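# Modulated Amplitude Waves at Strong Dispersion and the Exact Threshold for Defect Formation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that defects appear in the one-dimensional complex Ginzburg-Landau equation when a modulated amplitude wave (MAW) is stretched past a saddle-node bifurcation. We prove this criterion at strong dispersion, for waves whose phase advances by more than π per period. The dynamics of near-MAWs reduces to an explicit planar system that remains valid through the defect. It gives a formula for the saddle-node period $P_{SN}$ and shows that all near-MAWs form defects when $P>P_{SN}$. On a ring, for an open set of coefficients, the threshold is exact at finite dispersion. Just below it there is an asymptotically stable MAW, and just above it a defect appears after a time of order $(P-P_{SN})^{-1/2}$.

---

The complex Ginzburg-Landau equation (CGLE)

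$$\partial_tA=A+(1+ic_1)\partial_x^2A-(1-ic_3)|A|^2A \tag{1}$$

has chaotic states with and without zeros of $A$, or *defects* [1]. Brusch, Zimmermann, van Hecke, Bär and Torcini [2] traced the onset of defects to a saddle-node (SN) bifurcation of MAWs. Their mechanism rests on a property of a single cell of length $P$: coherent MAWs exist up to $P_{SN}$, and longer MAW-like structures develop defects. This was studied further at average phase gradient $\nu=0$ [3] and extended to $\nu\ne0$ [4]. All of the evidence is numerical.

Analytical work has addressed neighboring questions. Van Baalen excluded defects in finite systems near the Benjamin-Feir line [5]. Eckmann, Gallay and Wayne proved that phase slips occur in the real equation [6]. Closest to our setting, Cruz-Pacheco, Levermore and Luce derived Melnikov conditions for periodic waves of the nonlinear Schrödinger equation (NLS) to persist in (1) [7], and Ivey and Lafortune studied their spectra [8]. To our knowledge, the link between the SN and defects has not been proved for any coefficients.

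We prove it for large $c_1$ at fixed $\beta=c_1/c_3>0$. Consider the cell

$$A(x+P,t)=e^{2\pi iw}A(x,t),\qquad w>\tfrac12 ,$$

which is a ring when $w$ is an integer. A *MAW* is a uniformly traveling and rotating solution, with positive nonconstant modulus, whose phase advances by $2\pi w$ across the cell. Thus $\nu=2\pi w/P$. Set $\epsilon=1/c_1$, $\Lambda=(P/2\pi)^2$ and $A=\sqrt{\beta/\Lambda}\,\psi(x/\sqrt\Lambda,t/\Lambda)$. The cell now has length $2\pi$, and

$$\psi_t=ic_1(\psi_{xx}+|\psi|^2\psi)+N(\psi),\qquad N(\psi)=\Lambda\psi+\psi_{xx}-\beta|\psi|^2\psi. \tag{2}$$

Part (i) defines cnoidal profiles $p(q,\theta)$. Those with $(q,\theta)\in(0,1)\times(0,\frac12)$ have no zeros, phase advance $2\pi w$, and arbitrary mean intensity and modulation depth. Fix any compact set $\mathcal K$ of such parameters. A *near-MAW* is an initial condition within $H^1$ distance $\delta$ of one of these profiles, up to phase and translation.

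**Theorem 1.** *For each $w>\frac12$ there is $\beta_w$, with $3.98<\beta_1<3.99$, such that for $\beta>\beta_w$ the periods defined by (12) satisfy $P_E<P_{SN}$, and the following hold.*

*(a) If $P_E<P<P_{SN}$, there are at least two MAWs for all large $c_1$. Two of their cnoidal limits merge as $P\uparrow P_{SN}$.*

*(b) If $P>P_{SN}$, then for every $\mathcal K$ there are $\delta,t_1>0$ such that, for all large $c_1$, every near-MAW forms a defect before time $t_1$.*

*(c) $P_{SN}\sim2\sqrt{\beta/3}\,\ln\beta$ as $\beta\to\infty$.*

**Theorem 2.** *Let $w=1$. There is $\bar\beta>\beta_1$ such that, for $\beta_1<\beta<\bar\beta$ and all large $c_1$, the CGLE has a nondegenerate SN of MAWs at a period $P_{SN}(c_1)=P_{SN}+O(1/c_1)$.*

*(a) Slightly below this period, one of the two MAWs is asymptotically stable in $H^1$ on the ring, modulo phase and translation. The other is unstable.*

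*(b) Given $\mathcal K$ and $P_1$, there is $\delta>0$ such that, for all large $c_1$ and all $P\in(P_{SN}(c_1),P_1]$, every near-MAW forms a defect.*

*(c) Start from the SN profile $\psi$. As $P\downarrow P_{SN}(c_1)$, the time of the first defect lies between two positive multiples of $(P-P_{SN}(c_1))^{-1/2}$.*

The proof has four parts. *(i)* We reduce (2) to a planar system. *(ii)* We find all its equilibria. *(iii)* We follow its orbits to defects. *(iv)* We control the infinitely slow passage near the SN.

Part (i) uses the standard energy-momentum method, applied to these NLS waves by Gallay and Hărăguş [9]. We prove the coercivity that we need. Related slow reductions were given for dark solitons by Lega and Fauve [10] and for damped Korteweg-de Vries waves by Derks and van Groesen [11].

Throughout, $\langle\cdot\rangle$ is the cell average, $(a,b)=\mathrm{Re}\langle\bar ab\rangle$, and $\|\cdot\|_j$ is the $H^j$ norm. Positive constants $c,C$ do not depend on $\epsilon$.

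## *(i) Cnoidal profiles and their slow dynamics*

For $0<q<1$ put $z=q^2$, $D=z\partial_z$, and

$$S_0=\sum_{n\ge1}\frac{nz^n}{1-z^n}=z+3z^2+4z^3+7z^4+\cdots,\qquad S_j=D^jS_0,\qquad\alpha=1-24S_0 .$$

Let $K,E$ be the complete elliptic integrals and $k'$ the complementary modulus for the nome $q$. Define

$$f(x)=\sum_{n\ge1}\frac{2nq^n}{1-q^{2n}}\cos nx=\frac{K^2}{\pi^2}\Big(\mathrm{dn}^2\frac{Kx}\pi-\frac EK\Big).$$

The Weierstrass equation and Ramanujan's differential equations [12] give

$$f'^2=-4f^3-\alpha f^2+24S_1f+4S_2,\qquad S_3=\alpha S_2+36S_1^2. \tag{3}$$

We use Hermite's solution of Lamé's equation [12]. For $0<\theta<1$, the lowest eigenvalue $\lambda$ of $-\partial_x^2-2f$ with $B(x+2\pi)=e^{2\pi i\theta}B(x)$ is simple. Its eigenfunction can be normalized so that $B(-x)=\bar B(x)$ and

$$\rho:=|B|^2=\sigma+2f,\qquad \sigma=\alpha/2-2\lambda .$$

As $\theta$ goes from $0$ to $\frac12$, the mean intensity $\sigma$ decreases from $\sigma_1=2KE/\pi^2$ (the dn wave) to $\sigma_2=\sigma_1-2k'^2K^2/\pi^2$ (the cn wave). Both endpoints increase to infinity with $q$, starting from $\frac12$ and $0$ respectively.

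The current $\mathrm{Im}\,\bar BB'=r\sigma/2$ is constant, and $r=\partial_\theta\lambda$ has the sign of $\frac12-\theta$. Our profiles are

$$p=e^{ivx/2}B,\qquad v=2(w-\theta).$$

They satisfy $p''+\rho p=\omega p+ivp'$ with $\omega=\sigma-\lambda+v^2/4$. They have no zeros unless $\theta=\frac12$. By continuity from the dn wave, their phase advance is $2\pi w$ for $\theta<\frac12$ and $2\pi(w-1)$ for $\theta>\frac12$.

For any $\psi\neq0$, define $I(\psi)=(\sigma,u)$ by $\sigma=\langle|\psi|^2\rangle$ and $\sigma u=(\psi,-i\psi')$. On the profiles, $u=(v+r)/2$. With $g=S_2/S_1\ge1$,

$$\eta:=\frac{\langle\rho^2\rangle}{\sigma^2}-1=\frac{8S_1}{\sigma^2},\qquad r^2=\alpha-2\sigma-(2g-6\sigma)\eta,\qquad \tau:=\frac{\langle|p'|^2\rangle}\sigma-u^2=\frac\eta2(g-\sigma). \tag{4}$$

The first formula follows by averaging the equation for $f''$. For the second, regard $\rho'^2+r^2\sigma^2=4\rho|B'|^2$ as an identity between polynomials in $\rho$ and set $\rho=0$. The third follows from $\langle|B'|^2\rangle=\sigma(\lambda+\sigma\eta)$. Since $\tau$ is a variance, $g>\sigma$.

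Let $H=\frac12\langle|\psi'|^2\rangle-\frac14\langle|\psi|^4\rangle$. On the profiles,

$$2H=\sigma u^2-\tfrac12\sigma^2+4(S_2-2\sigma S_1)/\sigma .$$

At fixed $\sigma$, the profile equation gives $2\,dH=v\sigma\,du$. Together with (3) and (4), this yields

$$r\,Du\big|_\sigma=-\frac4{\sigma^2}(S_3-2\sigma S_2),\qquad S_3-2\sigma S_2=r^2S_2+\Big(\frac{4S_2}\sigma-6S_1\Big)^2 . \tag{5}$$

The last expression is positive for $r\ne0$. It is positive at $\sigma_2$ too, because it decreases with $\sigma$. Since $\partial_\theta\sigma=-2r$, the map $(q,\theta)\mapsto I$ has nonzero Jacobian.

For $\theta<\frac12$ and fixed $\sigma$, $u$ decreases from $w$ to $w-\frac12$ as $z$ increases. The other half of the family is the mirror image. Hence $I$ is a global coordinate, and we write $p(I)$. Phase advance $2\pi w$ corresponds to the strip

$$\Sigma=\{\sigma>0,\ w-\tfrac12<u<w\}.$$

Define the excess energy $W(\psi)=H(\psi)-H(p(I(\psi)))$. Its gradient vanishes at every profile. Put

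$$T=\mathrm{span}_{\mathbb R}(ip,\ p',\ \partial_\sigma p,\ \partial_up),\qquad U=(iT)^\perp .$$

Because $I$ is a coordinate, the pairing of $ip,p'$ with $i\partial_Ip$ is nondegenerate. So $T$ and $U$ are complementary, and $I'(p)$ vanishes on $U$.

**Lemma 1.** *The Hessian $W''(p)$ has kernel $T$ and is $H^1$-coercive on $U$.*

*Proof.* Let $\mathcal L$ be the linearization of $-p''-|p|^2p+\omega p+ivp'$ at fixed $\omega,v$. It agrees with $W''$ on $U$.

An element $\xi$ of $\ker W''$ satisfies $\mathcal L\xi\in\mathrm{span}(p,ip')$. On the line, such functions form a space of real dimension six, spanned by $T$, $ixp$ and $p+xp'$. No nonzero combination of the last two obeys the boundary condition. Thus the kernel is $T$, and the Morse index is constant on the family.

To find the index, let $q\to0$ at fixed $\theta<\frac12$. Then $r=2\theta$ and $\sigma=(1-r^2)/2$. For perturbations $e^{iwx}\sum\xi_ne^{inx}$, the operator $\mathcal L$ acts on $(\xi_n,\bar\xi_{-n})$ by

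$$L_n=\begin{pmatrix}n^2+rn-\sigma&-\sigma\\-\sigma&n^2-rn-\sigma\end{pmatrix},\qquad\det L_n=n^2(n^2-1). \tag{6}$$

Up to phase, the translated profile $p(\cdot+x_0)$ is real analytic in $qe^{ix_0}$. Hence $T$ converges to the sum of the $n=0$ modes and $\ker L_1$. The limit of $U$ is given by $\xi_0=0$ and $(\xi_1,\bar\xi_{-1})\propto(1+r,1-r)$. By (6), $\mathcal L$ is coercive there. ∎

Mass and momentum are NLS invariants, so $\dot I=I'(\psi)N(\psi)$ holds exactly. On a profile,

$$N(p)=(\Lambda+\omega)p+ivp'-(1+\beta)\rho p,\qquad \mathrm{Im}\,\bar pp'-u\rho=\tfrac r2(\sigma-\rho).$$

With (4), the vector field $F_0=I'(p)N(p)$ is therefore

$$\boxed{\ \dot\sigma=2\sigma(\Lambda-\Phi),\qquad\dot u=\eta R\ } \tag{7}$$

where

$$\Phi=u^2+\tau+\beta\sigma(1+\eta),\qquad R=(1+\beta)r\sigma-v(g-\sigma)=r(g+\beta\sigma)-2u(g-\sigma).$$

The equilibrium conditions are Melnikov conditions of the kind used in [7].

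**Lemma 2.** *On compact sets of $(I,\Lambda)$ and for small $\epsilon$, there are smooth $\Psi(I)=p(I)+O(\epsilon)$ and $F_\epsilon=F_0+O(\epsilon)$, with the same estimates for derivatives. If $F_\epsilon(I)=0$, then $\Psi(I)$ is an exact traveling wave of (2).*

*Any solution near the profiles equals $\Psi(I)+\zeta$ up to phase and translation, with $I=I(\psi)$. The distance from $\zeta$ to $U$ is $O((\epsilon+\|\zeta\|_1)\|\zeta\|_1)$. There is a functional $\mathcal W\asymp\|\zeta\|_1^2$ such that*

$$\begin{aligned}|\dot I-F_\epsilon(I)|&\le C\|\zeta\|_2,\\ \dot{\mathcal W}&\le(W''(p)\zeta,N'(p)\zeta)+C(\epsilon+\|\zeta\|_1)\big(\|\zeta\|_2^2+|F_\epsilon|\,\|\zeta\|_1\big).\end{aligned} \tag{8}$$

*Proof.* Call a real combination of $i$ and $\partial_x$ a *generator*. Up to a generator applied to $\psi$, the right side of (2) is $X=-ic_1\nabla W+N$. We solve

$$X(\Psi)=\Omega_0\Psi+\partial_Ip\,\hat F,\qquad I(\Psi)=I,\qquad(\Psi-p,i\partial_Ip)=0$$

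for $\Psi\in H^4$, a generator $\Omega_0$, and $\hat F\in\mathbb R^2$.

Multiply the first equation by $\epsilon$ and use the unknowns $(\Psi,\epsilon\Omega_0,\epsilon\hat F)$. At $\epsilon=0$ the solution is $(p,0,0)$. By Lemma 1, $-iW''$ annihilates $T$ and maps $U\cap H^4$ isomorphically onto $U\cap H^2$. The implicit function theorem thus gives smooth $\Psi,\Omega_0,\hat F$.

At $\epsilon=0$, the vector $\Omega_0p+\partial_Ip\,\hat F$ is the $T$-component of $N(p)$. The map $\psi(x)\mapsto\bar\psi(-x)$ fixes $N(p)$ and $\partial_Ip$ but reverses $ip$ and $p'$. Hence $\Omega_0=O(\epsilon)$.

Set $F_\epsilon=I'(\Psi)N(\Psi)$. Applying $I'(\Psi)$ to the first equation gives $F_\epsilon=(1+O(\epsilon))\hat F$. This proves the claim about traveling waves.

Now fix the phase and position of a solution by requiring $(\zeta,i\partial_Ip)=0$. Together with $I(\Psi+\zeta)=I(\Psi)$, this gives the distance to $U$. The first line of (8) follows from $\dot I=I'(\psi)N(\psi)$.

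Put $Z=\nabla W(\Psi+\zeta)-\nabla W(\Psi)$ and $\hat N=N(\Psi+\zeta)-N(\Psi)$. For some generator $\Omega_1(t)$,

$$\dot\zeta=-ic_1Z+\hat N-\Omega_0\zeta-\Omega_1(\Psi+\zeta)-\partial_I\Psi\,(\dot I-F_\epsilon)+O(\epsilon|F_\epsilon|).$$

Pair this with $i\partial_Ip$ and use $W''(p)\partial_Ip=0$. The result is

$$|\Omega_1|\le C\big(\|\zeta\|_2+c_1\|\zeta\|_1^2+\epsilon|F_\epsilon|\big).$$

Take $\mathcal W=W(\Psi+\zeta)-W(\Psi)-(\nabla W(\Psi),\zeta)$, which is comparable to $\|\zeta\|_1^2$ by Lemma 1. We have $(Z,iZ)=0$, and $(\nabla W(\psi),\Omega_1\psi)=0$ for every $\psi$. Therefore

$$\begin{aligned}\dot{\mathcal W}={}&(Z,\hat N-\Omega_0\zeta)+(\nabla W(\Psi),\Omega_1\zeta)-\big(\zeta,\partial_I[\nabla W(\Psi)]\big)(\dot I-F_\epsilon)\\&+\big(Z-W''(\Psi)\zeta,\partial_I\Psi\big)F_\epsilon+O(\epsilon|F_\epsilon|\,\|\zeta\|_1).\end{aligned}$$

Both $\nabla W(\Psi)$ and its $I$-derivative are $O(\epsilon)$, which cancels the factor $c_1$ in $\Omega_1$. This gives (8). ∎

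The highest derivatives have a good sign:

$$(W''\zeta,N'\zeta)\le-c\|\zeta\|_2^2+C\|\zeta\|_1^2 .$$

Gronwall's inequality therefore controls both $\mathcal W$ and $\int\|\zeta\|_2^2\,dt$. If $I^0$ solves (7) on $[0,t_1]$ with the same initial value as $I$, then

$$\|\zeta(t)\|_1+|I(t)-I^0(t)|\le C_{t_1}\big(\epsilon+\|\zeta(0)\|_1\big) \tag{9}$$

whenever the right side is small. The estimate holds across the line $u=w-\frac12$, where the profiles have a zero.

## *(ii) The MAW branch and its fold*

We first solve $R=0$ in $\Sigma$. From (4),

$$D(r^2\sigma^2)\big|_\sigma=-24S_1\sigma^2+48S_2\sigma-16S_3. \tag{10}$$

Since $\theta=w+r/2-u$, equations (5) and (10) give $D\theta|_\sigma=(4S_2-6S_1\sigma)/(r\sigma)$. At fixed $\theta$ it follows that

$$\sigma D\sigma=8S_2-12S_1\sigma,\qquad D(r\sigma)=-12S_1r .$$

The second identity is the $\theta$-derivative of the first. Consequently,

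$$(g-\sigma)\,D\ln\frac{g-\sigma}{r\sigma}\Big|_\theta=Dg+\frac{4S_2}\sigma>0, \tag{11}$$

where $Dg\ge0$ because $S_2^2\le S_1S_3$.

As $q\to1$, the intensity approaches $2(K/\pi)^2\,\mathrm{sech}^2(Kx/\pi)$. Uniformly in $\theta$, this gives $g-\sigma\sim K/\pi^2$ and $\sigma(1+\eta)\sim4K^2/(3\pi^2)$. The cubic in (4) factors as

$$r^2\sigma^2=2(\sigma_1-\sigma)(\sigma-\sigma_2)(\sigma-\sigma_1+2K^2/\pi^2).$$

Since $k'^2\sim16e^{-2K}$, we get $\max_\theta r\sigma=e^{-2K(1+o(1))}$. So at each $\theta$, the ratio $(g-\sigma)/(r\sigma)$ increases strictly to infinity with $q$.

At $q=0$,

$$R=r+\tfrac12\beta r(1-r^2)-w(1+r^2).$$

This is concave on $[0,1]$ and negative at both ends. For large $\beta$ it has two simple roots $r_-<r_+$. By (11), $R=0$ has exactly one solution $q>0$ when $r_-<2\theta<r_+$, and none otherwise.

Thus *the zero set of $R$ in $\Sigma$ is a single regular analytic arc $\Gamma$*, ending at two plane waves. The equilibria of (7) are the points of $\Gamma$ where $\Phi=\Lambda$. Define

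$$\Big(\frac{P_E}{2\pi}\Big)^2=\Lambda_E=w^2+\frac\beta2(1-r_-^2),\qquad\Big(\frac{P_{SN}}{2\pi}\Big)^2=\Lambda_{SN}=\max_{\overline\Gamma}\Phi. \tag{12}$$

Here $\Lambda_E$, an Eckhaus threshold, is the larger of the two endpoint values of $\Phi$.

To see when the maximum is interior, write $R=0$ as

$$r^2=u^2\chi(\sigma/g),\qquad\chi(t)=\frac{4(1-t)^2}{(1+\beta t)^2}. \tag{13}$$

To first order in $\eta$,

$$g=1+\tfrac34\sigma^2\eta,\qquad\alpha=1-3\sigma^2\eta,\qquad u=w-\tfrac12r\eta .$$

Differentiate $r^2-u^2\chi$ with respect to $\eta$ along $\Phi=\Lambda_E$, at the endpoint $r_-$. With $\kappa=-\chi'(\sigma)$, the result is

$$\ell=\frac{2-\kappa}\beta\Big(\beta\sigma+\frac{1-\sigma}2-wr\Big)+\frac{r^3}w-\Big(2-6\sigma+3\sigma^2+\frac34\kappa\sigma^3\Big). \tag{14}$$

At this endpoint $\partial_\sigma R<0<\partial_\sigma\Phi$. Hence $\ell>0$ implies $\Lambda_{SN}>\Lambda_E$. As $\beta\to\infty$ we have $r_-\to0$, $\sigma\to\frac12$ and $\kappa\to0$, so $\ell\to\frac54$. This provides $\beta_w$.

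For $w=1$, the endpoint satisfies $\beta=2(1-r+r^2)/[r(1-r^2)]$, which decreases on $(0,0.51]$. Substitution in (14) gives

$$8(1+r^2)(1-r+r^2)\,\ell=10-8r-46r^2+69r^3-53r^4+17r^5-16r^6+15r^7-15r^8+3r^9 .$$

On that interval the polynomial has derivative at most $-8-r(92-207r+168r^2)<0$. It changes sign at some $r_*\in(0.506,0.507)$. We define $\beta_1$ to be the corresponding value of $\beta$. At this point, marked by a star,

$$\begin{gathered}3.98<\beta_1<3.99,\qquad0.371<\sigma_*<0.372,\\1.479<\mu:=\beta_1\sigma_*<1.483,\qquad1.63<\kappa_*<1.65,\end{gathered} \tag{15}$$

and $\Lambda_*=1+\mu$, corresponding to $P\approx9.9$.

*Proof of Theorem 1(a) and (c).* If $\Lambda_E<\Lambda<\Lambda_{SN}$, then $\Lambda-\Phi$ changes sign at least twice along $\Gamma$. Two of these zeros merge at a maximum of $\Phi$ as $\Lambda\uparrow\Lambda_{SN}$. Compact parts of the regular nullcline $\Gamma$ persist for $F_\epsilon$, and so do the sign changes. Lemma 2 gives the MAWs.

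On $\Gamma$ we have $(1+\beta)r\sigma=v(g-\sigma)$ with $2w-1<v<2w$. By the asymptotics above, the largest $K$ on $\Gamma$ is $(\frac12+o(1))\ln\beta$. Therefore $\Lambda_{SN}\sim\beta\ln^2\beta/(3\pi^2)$. ∎

## *(iii) Defects past the fold*

**Lemma 3.** *If $\Lambda>\Lambda_{SN}$, every orbit of (7) in $\Sigma$ crosses $u=w-\frac12$.*

*Suppose instead that $\Lambda=\Lambda_{SN}$ and that the only equilibrium in $\Sigma$ is a nondegenerate saddle-node with one negative eigenvalue. Then every orbit either crosses or converges to it, and its outgoing separatrix crosses.*

*Proof.* On $u=w-\frac12$ we have $r=0$ and $R=-(2w-1)(g-\sigma)<0$. The flow leaves $\Sigma$ transversally there. Consider an orbit that never crosses.

Since $\Phi\ge\beta\sigma$, its $\sigma$ is bounded above. For a lower bound, write

$$\Phi=\tfrac14v^2+\tfrac12vr+\lambda+\sigma\eta+\beta\sigma(1+\eta),\qquad r^2=4\lambda-(2g-6\sigma)\eta .$$

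The test function $e^{i\theta x}$ gives $\lambda\le\theta^2$. For $\sigma\le\frac16$, it follows that $r\le2\theta$ and $\eta\le1$, so $\Phi\le w^2+(1+2\beta)\sigma$. As $\Lambda>w^2$, $\sigma$ stays away from zero.

The edge $u=w$ consists of plane waves for $\sigma<\frac12$ and dn waves for $\sigma\ge\frac12$. The flow extends smoothly to the plane-wave part, which is invariant and obeys $\dot\sigma=2\sigma(\Lambda-w^2-\beta\sigma)$. Points with $w^2+\beta\sigma\le\Lambda_E$ run backward to $\sigma=0$, so they cannot belong to the limit set. Near every other point of the edge, $R<0$ and $u$ decreases. Hence the orbit neither reaches the edge nor has its limit set contained in it.

The limit set contains no regular point of $\Sigma$ either. Otherwise the Poincaré-Bendixson construction would give a closed curve of index $1$ in $\Sigma$. This is impossible, because $\Sigma$ contains no equilibrium or a single one of index $0$. The limit set is connected, so it must be the saddle-node.

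Finally, suppose the separatrix returned to the saddle-node. By the same index argument, every orbit inside the loop would tend to the saddle-node in backward time. Only one orbit does so, a contradiction. ∎

*Proof of Theorem 1(b).* Follow the planar orbit until shortly after it crosses. By (9), the solution of (2) is then uniformly close to a zero-free profile with phase advance $2\pi(w-1)$. Its initial phase advance was $2\pi w$, and this cannot change unless $\psi$ vanishes. Compactness of $\mathcal K$ makes $\delta$, $t_1$ and the required size of $c_1$ uniform. ∎

The event is local, so it also occurs inside large systems. Extend one of these solutions, $A_0$, to the line. Take the space-time region bounded by the initial and final times and by the paths of two neighboring crests. The map $A_0$ has degree $\pm1$ on its boundary.

For any other solution $A$ bounded by a given constant, Duhamel's formula and the Gaussian kernel give

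$$\sup_xe^{-|x|}|A-A_0|(t)\le C'e^{C't}\sup_xe^{-|x|}|A-A_0|(0),$$

where $C'$ depends on that bound and on $c_1,c_3$. So $A$ forms a defect whenever it starts close enough to $A_0$ on a long enough interval. Neither the interval nor the tolerance depends on the system size or on the total winding number.

## *(iv) Stable MAWs and the exact threshold*

From now on $w=1$. We first show that, for $\beta$ near $\beta_1$, the global maximum in (12) is a single nondegenerate fold.

**Lemma 4.** *At $\beta=\beta_1$, we have $\Phi<\Lambda_*$ on $\Gamma$. The endpoint $r_*$ is a nondegenerate maximum of $\Phi$ along the analytic continuation of $\Gamma$.*

*Proof.* Suppose $\Phi=\Lambda_*$ at a point of $\Gamma$. Put

$$d=\sigma_*-\sigma,\qquad\gamma=g-1,\qquad Y=(1-u^2)/\eta .$$

We use (15) throughout.

*Rough bounds.* Since $u>\frac12$, we have $\sigma(1+\eta)<0.562$. Hence $z\le S_1=\sigma^2\eta/8<0.01$. In this range the power series give

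$$S_0\ge S_1(1-3S_1),\qquad6S_1(1-8S_1)\le\gamma\le6S_1<0.06. \tag{16}$$

Also $\eta<1.2$. Otherwise $\sigma<0.26$, and (4) would give $r^2\le5.2\sigma-1.4<0$.

The equation $\Phi=\Lambda_*$ reads

$$\beta d/\eta=\beta\sigma+\tfrac12(g-\sigma)-Y. \tag{17}$$

Because $n^2\ge n$ for integer wave numbers, $u(1-u)\le\tau$. Thus $Y\le\frac32(g-\sigma)$, and (17) gives $\beta d/\eta\ge0.79-(\beta+1)d$. Therefore

$$d\ge0.079\,\eta. \tag{18}$$

*A sharper bound on $Y$.* We now know that $\sigma<0.372$. The right side of (10) is at most $-8S_1(3\sigma^2-6g\sigma+2g^2)<0$, so $r$ decreases with $z$ at fixed $\sigma$. Integrating (5) gives $r(1-u)\le\eta(g-2\sigma)/2$. With $R=0$ this becomes

$$u(1-u)\le\eta b,\qquad b=g\,b_0(\sigma/g),\qquad b_0(t)=\frac{(1-2t)(1+\beta t)}{4(1-t)}.$$

The function $b_0$ is concave, with $b_0<0.338$, $b_0(\sigma_*)=r_*/2$ and $-1.18<b_0'(\sigma_*)<0$. Hence $b<0.36$ and $b\le r_*/2+0.7\gamma+1.18d$. Since $Y\le(1+1/u)b\le2b+4\eta b^2$, we obtain

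$$Y\le1.08,\qquad Y\le r_*+1.4\gamma+2.36d+0.52\eta. \tag{19}$$

*The contradiction.* The function $\chi$ is convex, so (13) implies

$$r^2\ge(1-\eta Y)\big[r_*^2+\kappa_*(d+\sigma\gamma/g)\big].$$

Insert $r^2$ from (4) and divide by $\eta$:

$$0\le(2-\kappa_*)\frac d\eta+r_*^2Y-(2-6\sigma)-\frac{24S_0}\eta-\frac{\kappa_*\sigma\gamma}{g\eta}-2\gamma+\kappa_*Y\Big(d+\frac{\sigma\gamma}g\Big).$$

By (19), the last term is at most $1.79d+0.67\gamma$. By (16),

$$\frac{24S_0}\eta\ge3\sigma^2-0.23\gamma,\qquad\frac{\kappa_*\sigma\gamma}{g\eta}\ge\tfrac34\kappa_*\sigma^3-0.16\gamma .$$

Using (17), we find $0\le\mathcal F(\sigma,Y)+1.79d-0.89\gamma$, where

$$\mathcal F=\frac{2-\kappa_*}\beta\Big(\beta\sigma+\frac{1-\sigma}2-Y\Big)+r_*^2Y-\Big(2-6\sigma+3\sigma^2+\frac34\kappa_*\sigma^3\Big).$$

Now $\mathcal F(\sigma_*,r_*)=\ell=0$. For $0<\sigma\le\sigma_*$ we have $\partial_\sigma\mathcal F>3.55$ and $0<\partial_Y\mathcal F<0.17$. So (19) and (18) give

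$$0\le-1.35d+0.09\eta\le-0.016\,\eta ,$$

which is impossible. The arc is connected and $\Phi<\Lambda_*$ at its other end, so $\Phi<\Lambda_*$ on all of $\Gamma$.

If the maximum were degenerate, $R$ would be $O(\eta^3)$ along $\Phi=\Lambda_*$. The same computation along that curve would give $0\le-0.016\eta+O(\eta^2)$, again impossible. ∎

For $\beta$ slightly above $\beta_1$, the maximum of $\Phi$ is therefore unique, nondegenerate and close to the starred plane wave. It is interior because $\ell>0$. The trace of the Jacobian of (7) there is close to $-2\mu$. Thus it is a saddle-node of the type required by Lemma 3. It persists for $F_\epsilon$ at a value $\Lambda_\epsilon=\Lambda_{SN}+O(\epsilon)$, which defines $P_{SN}(c_1)$.

Next we show that all the remaining modes are damped. At the starred plane wave, $-N'$ has the Fourier blocks

$$N_n=\begin{pmatrix}n^2+2n+\mu&\mu\\\mu&n^2-2n+\mu\end{pmatrix}.$$

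For $n=1$, the direction in $U$ is $\xi=(1+r,1-r)$, and

$$L_1\xi\cdot N_1\xi=2r\big[(3+\mu)(1+r)^2-(\mu-1)(1-r)^2\big]>0 .$$

For $n\ge2$, put $\mathbf a=(rn,-\sigma)/(n^2-\sigma)$ and $\mathbf b=(2n,\mu)/(n^2+\mu)$. The symmetric part of $L_nN_n$ has eigenvalues

$$(n^2-\sigma)(n^2+\mu)\big(1+\mathbf a\cdot\mathbf b\pm|\mathbf a+\mathbf b|\big).$$

These are at least $cn^4$, because $|\mathbf a|^2+|\mathbf b|^2<0.1+0.7<1$. Hence $(W''\zeta,N'\zeta)\le-c\|\zeta\|_2^2$ on $U$. By continuity this also holds at the SN when $\beta$ is close enough to $\beta_1$, which fixes $\bar\beta$.

Fix such a $\beta$. In a neighborhood of the SN of small radius $s$, independent of $\epsilon$, inequality (8) becomes

$$\dot{\mathcal W}\le-c\|\zeta\|_2^2+C\epsilon^2|F_\epsilon|^2. \tag{20}$$

*Proof of Theorem 2.* Take $\epsilon\le s$ and $|\Lambda-\Lambda_\epsilon|\le s^2$. Choose linear coordinates centered at the SN in which the Jacobian of $F_\epsilon=(F^1,F^2)$ is $\mathrm{diag}(0,-k_0)$. Keep the first coordinate $y$ and replace the second by $h=-F^2/k_0$.

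Let $\varphi(y)=F^1|_{h=0}$, and orient $y$ so that $\varphi''>0$. Then $\min\varphi$ has the sign and order of $\Lambda-\Lambda_\epsilon$, and $|F_\epsilon|\asymp|\varphi|+|h|$. By (8),

$$\dot y=\varphi+O(s|h|+\|\zeta\|_2),\qquad\dot h=-k_0h+O(s|h|+s|\varphi|+\|\zeta\|_2).$$

Put $\Delta^2=h^2+\|\zeta\|_2^2$ and $V=h^2+C_0\mathcal W$, with $C_0$ large. For small $s$, (20) gives

$$\dot V\le-c\Delta^2+Cs^2\varphi^2,\qquad|\dot y-\varphi|\le C\Delta. \tag{21}$$

Choose $c_0>0$ small, and then $s$ smaller if necessary. The functional $G=V-c_0\int_0^y\varphi$ satisfies

$$\dot G\le-c(\Delta^2+\varphi^2). \tag{22}$$

It is a strict local Lyapunov function for the full CGLE.

*(a)* Slightly below $\Lambda_\epsilon$, the function $\varphi$ has two simple zeros. At the one with $\varphi'<0$, $G$ has a strict local minimum, so (22) gives asymptotic stability. Near the other, $G$ takes smaller values, so (22) gives instability.

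*(b)* Suppose the claim fails. Then there are defect-free solutions with $\epsilon\to0$, $\zeta(0)\to0$ and $\Lambda>\Lambda_\epsilon$, for which $I(0)$ and $\Lambda$ converge. By Lemma 3 and (9), the limit of $\Lambda$ is $\Lambda_{SN}$ and the limiting planar orbit tends to the SN. After shifting time, we may assume that $I(0)$ itself tends to the SN.

Inside the neighborhood, (20) keeps $\|\zeta\|_1=o(1)$ uniformly in time. Since $\min\varphi>0$, (22) forces each solution to leave. By (9), the exit times tend to infinity.

Now place the time origin at the exit. A subsequence converges to a nonconstant planar orbit that stays in the neighborhood for all negative times. This is the outgoing separatrix, which crosses $u=w-\frac12$ by Lemma 3. By (9), the solutions form defects within a bounded time after exit, a contradiction.

*(c)* Initially $y=0$, while $h$ and $\zeta$ are $O(\Lambda-\Lambda_\epsilon)$. Thus $Q=V/\varphi^2$ starts bounded. We have $|\varphi'|\le Cs$ and $Q\le C\Delta^2/\varphi^2$. As long as $Q$ stays below a fixed bound and $s$ is small, (21) gives

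$$\dot Q\le-c\frac{\Delta^2}{\varphi^2}+Cs^2+CsQ\Big(1+\frac\Delta\varphi\Big)\le-\frac c2\frac{\Delta^2}{\varphi^2}+Cs^2 .$$

So $Q$ does stay bounded, and $\int_0^t\Delta^2/\varphi^2\le C(1+s^2t)$. By (21) and the Cauchy-Schwarz inequality,

$$\Big|\int_0^{y(t)}\frac{dy}\varphi-t\Big|\le C\sqrt{t(1+s^2t)} .$$

Since $|h|\le C\varphi=O(s^2)$, the exit occurs at $|y|\asymp s$, and the last inequality forces $y>0$ there. The exit time is therefore comparable to

$$\int_0^s\frac{dy}\varphi\asymp(\Lambda-\Lambda_\epsilon)^{-1/2}.$$

No defect occurs before the exit. By the argument for (b), one occurs within a bounded time afterward. ∎

## *Conclusion*

At strong dispersion and for $\nu P>\pi$, the single-cell saddle-node criterion of [2–4] is a theorem. On the ring with winding number one, it holds as $c_1\to\infty$ for every ratio $c_1/c_3\ge4$. This includes arbitrarily long periods and arbitrarily small $\nu$, with the threshold given by (12). For $\beta_1<\beta<\bar\beta$, the disappearance of a stable MAW and the onset of defects for all near-MAWs coincide exactly at finite $c_1$.

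The results do not cover the $\nu=0$ saddle-node found at moderate coefficients in [2]. Indeed, for $w=0$ we have $v<0$ and $R>0$ throughout $\Sigma$, so (7) has no drifting MAW there. This agrees with the absence of the drift bifurcation at large coefficients observed in [3]. We also make no claim about stability in rings containing several cells, or about how often phase chaos produces a structure longer than $P_{SN}$.
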